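\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\depth}{depth}

\title{Shortest Paths without a Map:\\ The Optimal Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Layered graph traversal, posed by Papadimitriou and Yannakakis in 1989, asks a searcher to cross a weighted graph that is disclosed one layer at a time, each layer having at most $k$ vertices. Bubeck, Coester and Rabani proved that the randomized competitive ratio is $\Theta(k^2)$, using mirror descent for the upper bound. We determine the ratio up to a factor $1+o(1)$. It equals $(\beta/2+o(1))k^2$, where $\beta/2=0.4270\ldots$ and $\beta$ is the positive solution of $e^\beta=2\beta\int_0^1e^{\beta t^2}dt$. This improves both the upper and the lower bound. The algorithm is an explicit recursion that replaces each minimum in the shortest path computation by a soft minimum, and it does not need to know $k$. The lower bound comes from a persistent random walk stopped just short of a critical threshold.
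\end{abstract}

\section{Introduction}

\paragraph{Our results.}
Let $R_k$ be the randomized competitive ratio of width $k$ layered graph traversal. Bubeck, Coester and Rabani showed that $R_k=O(k^2)$~\cite{BCR22} and that $R_k=\Omega(k^2)$~\cite{BCR23}. We prove that $R_k/k^2$ converges, and we find the limit. The function
\begin{equation}\label{eq:beta}
e^x-2x\int_0^1e^{xt^2}\,dt\;=\;1-\sum_{i\ge1}\frac{x^i}{i!\,(2i-1)}
\end{equation}
is strictly decreasing on $[0,\infty)$. Throughout the paper, $\beta=0.8540\ldots$ is its unique positive zero.

\begin{theorem}\label{thm:main}
The randomized competitive ratio of traversing layered graphs of width $k\ge2$, and equivalently of chasing sets of at most $k$ points in general metric spaces, satisfies
\[
\frac\beta2\left(k^2+3k\ln k\right)-O(k)\;\le\;R_k\;\le\;\frac\beta2\,k^2+O\!\left(k^{3/2}\sqrt{\log k}\right).
\]
In particular, $R_k/k^2\to\beta/2=0.4270\ldots$. A single algorithm, which is not told $k$, attains the upper bound for all $k$.
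\end{theorem}

For comparison, the analysis in~\cite{BCR22}, which does not try to optimize constants, gives a leading coefficient of $16\ln3\approx17.6$.

\paragraph{Problem definition.}
The input is a connected undirected graph $G$ with non-negative edge weights. Its vertices are arranged in layers $0,1,2,\dots$, and every edge joins two consecutive layers. The first layer consists of the source and the last layer consists of the target. The \emph{width} of $G$ is the size of its largest layer. A searcher starts at the source. Once it stands in layer $i-1$, it is shown layer $i$ and the weighted edges leading there, and it must walk to some vertex of layer $i$ inside the part of $G$ shown so far. It learns the number of layers only when the target appears.

A randomized searcher is $C$-competitive for width $k$ if, on every fixed input of width at most $k$, the expected length of its walk is at most $C$ times the distance from the source to the target. The infimum of such $C$ is $R_k$. Our lower bound also holds if the searcher knows $k$ and is allowed an additive constant.

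\subsection{Motivation and past work}

The problem is due to Papadimitriou and Yannakakis~\cite{PY91}, who found that the deterministic ratio for width $2$ is $9$. Fiat et al.~\cite{FFK98} placed the deterministic ratio between $2^{k-2}$ and $O(9^k)$. After improvements by Ramesh~\cite{Ram95} and Burley~\cite{Bur96}, Coester and Tudose~\cite{CT26} recently proved that it is $\Theta(2^k)$. They also gave an explicit recursive lower bound, which they showed to be exact for $k=3$ and conjectured to be exact for all $k$.

For randomized searchers, $R_2=4.5911\ldots$ is known exactly~\cite{CL91,KRT96}. For large $k$, Ramesh~\cite{Ram95} proved bounds of $\Omega(k^2/\log^{1+\eps}k)$ and $O(k^{13})$. These stood for almost thirty years, until the order of growth was settled in~\cite{BCR22,BCR23}. As far as we know, those two papers give the best previous bounds for large $k$.

\paragraph{Some applications.}
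A layered graph records the states and transition costs of a dynamic program, so a traversal algorithm solves such a program online. This has been used to compete with the best time-varying combination of $k$ predictors~\cite{ACEPS23}. Traversal algorithms also appear in collective tree exploration~\cite{CM25}.

\paragraph{Connections with other problems.}
In \emph{small set chasing}, or metrical service systems~\cite{CL91}, each request is a set of at most $k$ points of a metric space, and a server has to move to one of them. This problem has the same competitive ratio as width $k$ traversal~\cite{FFK98}.

Our constant links both problems to online learning. Harvey, Liaw, Perkins and Randhawa~\cite{HLPR20} proved that the best regret against two experts that can be guaranteed at all times $t$ simultaneously is $\frac\gamma2\sqrt t$. Here $\gamma=1.3069\ldots$ is a constant known earlier from the study of Brownian motion~\cite{Dav76}. In our notation $\gamma=\sqrt{2\beta}$, so Theorem~\ref{thm:main} says that $R_k\sim(\gamma k/2)^2$.

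\subsection{Our methods}

\paragraph{Evolving tree game.}
Following~\cite{BCR22}, we reduce traversal to a game on a binary tree whose leaves grow, fork and get deleted. We use the discrete form of the game from~\cite{CT26}. A graph of width $k$ gives rise to trees with at most $k$ leaves and depth at most $k$.

\begin{theorem}\label{thm:tree}
There is a randomized algorithm for the binary evolving tree game that, for all $k\ge1$ and $n\ge2$, has competitive ratio $\frac\beta2k^2+O(k^{3/2}\sqrt{\log n})$ on instances with depth at most $k$ and at most $n$ leaves at any time.
\end{theorem}

\paragraph{Algorithm for the evolving tree game.}
The length of a shortest root-to-leaf path is computed bottom-up by sums and minima. We replace each minimum by a slightly smaller soft minimum, which comes with a rule for splitting probability between the two subtrees. The value computed at the root is our potential function. Forks close to the root use a sharper soft minimum than forks further down.

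Composing two-point strategies along a tree is a classical method for task systems~\cite{BKRS00,BBBT97,Sei99}. Coester and Tudose~\cite{CT26} use a recursion with level-dependent thresholds for deterministic traversal, and we borrow their language of levels and promotion. Our splitting rule has the same shape, an imaginary error function, as the two-expert algorithm of~\cite{HLPR20}.

Two obstacles have to be overcome without losing any constant factor. First, the cost of entering a subtree is the expected distance to the leaf chosen there. This exceeds the soft value of the subtree, and the excess compounds from level to level. We show that the excess at a fork is essentially proportional to the smaller of its two probabilities, so the total is controlled by the logarithm of the number of leaves. Second, a deletion promotes an entire subtree and changes the rule at all of its forks. We simply sample a new leaf of that subtree. A discount of order $1/j^2$ on the soft minimum at level $j$ pays for this.

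\paragraph{Lower bound.}
As in~\cite{FFK98,BCR23,CT26}, we build two branches and repeatedly extend one of them by a hard instance of smaller width while the other waits. In~\cite{BCR23} the branch is chosen by independent fair coins, for a fixed number of rounds. We instead switch branches rarely, at a rate that makes the searcher essentially indifferent between them. We stop when their relative difference reaches a threshold, chosen nearly as large as is compatible with a finite expected length. This stopping rule is analogous to the one in~\cite{HLPR20}. The result is an explicit bound for every width. For $\nu>1/2$, let $r(\nu)$ be the unique solution $r\in(0,1)$ of
\begin{equation}\label{eq:r}
(1-r^2)^{1-\nu}=\bigl(1+(2\nu-1)r\bigr)\int_0^r(1-t^2)^{-\nu}\,dt,
\qquad\text{and put}\qquad
\Gamma(\nu):=\frac{\nu}{1-r(\nu)}+\frac12 .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $\nu_1=1$ and $\nu_{k+1}=\Gamma(\nu_k)$. Then $R_k\ge2\nu_k-1$ for every $k\ge1$.
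\end{theorem}

For $k=2$ this is the exact ratio $4.5911\ldots$, and for $k=3$ it is about $9.4$.

\subsection{Organization}
Section~\ref{sec:game} presents the algorithm and analyzes it using three properties of the soft minimum. Section~\ref{sec:derivation} explains where the soft minimum comes from and proves these properties. Section~\ref{sec:reductions} transfers the result to layered graphs and to small set chasing. Section~\ref{sec:lower} proves the lower bound.

\section{The Evolving Tree Game}\label{sec:game}

In this section a \emph{tree} is one of the following. It may be a single edge of weight $w\ge0$, from a root to a leaf. Or it may be a triple $(w;T_1,T_2)$, consisting of an edge of weight $w\ge0$ from the root to a vertex that is the common root of two trees $T_1$ and $T_2$. In both cases the edge at the root is called the \emph{stem}. We write $\depth(T)$ for the largest number of edges on a root-to-leaf path, $|T|$ for the number of leaves, and $\opt(T)$ for the smallest weight of a root-to-leaf path. By induction, $\depth(T)\le|T|\le2^{\depth(T)-1}$.

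The game starts with a single edge of weight $0$. In each step the adversary performs one of three operations.
\begin{itemize}
\item \textbf{Growth step:} The edge of a leaf is extended downwards by a non-negative amount.
\item \textbf{Fork step:} A leaf receives two children, joined to it by edges of weight $0$.
\item \textbf{Delete step:} In a tree with at least two leaves, a leaf and its edge are removed. The two edges remaining at its parent become one edge, whose weight is the sum of theirs.
\end{itemize}
After each step the algorithm must move to a leaf of the new tree, and it pays the distance traveled. Distances are measured in the rooted tree formed by everything created so far, including deleted edges. In particular, following a growing leaf costs the amount of growth. The algorithm is $C$-competitive on a class of instances if, for every fixed sequence of steps in the class, its expected cost is at most $C\cdot\opt(T)$, where $T$ is the final tree. No step decreases $\opt(T)$.

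\subsection{Additional notation}

As is common on trees (see, e.g.,~\cite{BCLL19}), we count movement in one direction only. The \emph{descent} of a walk is the distance it travels away from the root. A walk that starts at the root and ends at distance $L$ from it satisfies
\begin{equation}\label{eq:descent}
\text{length}=2\cdot\text{descent}-L .
\end{equation}
For finitely supported distributions $x$ and $x'$ on points of the tree, let $W(x,x')$ be the minimum, over all couplings, of the expected descent of the path from the first point to the second. Composing couplings shows that $W(x,x'')\le W(x,x')+W(x',x'')$.

It suffices to specify online a distribution $x^t$ on the leaves after each step $t$. The algorithm then draws its next leaf from an optimal coupling of $x^{t-1}$ and $x^t$, conditioned on its current leaf. By induction its position has law $x^t$, and by~\eqref{eq:descent} its expected cost is at most $2\sum_tW(x^{t-1},x^t)$.

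\subsection{The algorithm}

\paragraph{The soft minimum.}
For $s\in[-1,1]$ define
\[
q(s):=\frac{\int_0^se^{\beta t^2}dt}{\int_0^1e^{\beta t^2}dt},\qquad Q(s):=\int_s^1q(t)\,dt .
\]
The function $q$ is odd and increasing, with $q(1)=1$. The function $Q$ is even and non-negative, with $Q(\pm1)=0$. Let $0<\eps<1$. For $a,b\ge0$, not both zero, put $s=\frac{b-a}{\eps(a+b)}$ and
\begin{equation}\label{eq:soft}
\bigl(g_\eps(a,b),\;p_\eps(a,b)\bigr):=
\begin{cases}
(a,\;1)&\text{if }s\ge1,\\[2pt]
\left(\dfrac{a+b}2(1-\eps)\bigl(1+\eps Q(s)\bigr),\;\dfrac{1+q(s)}2\right)&\text{if }|s|\le1,\\[8pt]
(b,\;0)&\text{if }s\le-1.
\end{cases}
\end{equation}
The cases agree at $s=\pm1$. Set also $g_\eps(0,0)=0$ and $p_\eps(0,0)=1/2$. We think of $g_\eps(a,b)$ as a soft minimum and of $p_\eps(a,b)$ as the probability of choosing the first argument. Note the symmetries $g_\eps(b,a)=g_\eps(a,b)$ and $p_\eps(b,a)=1-p_\eps(a,b)$.

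\paragraph{The recursion.}
For each integer \emph{level} $j\ge9$, let
\[
\eps_j:=\frac2{j+4},\qquad\theta_j:=1-\frac5{j^2},\qquad f_j:=\theta_j\,g_{\eps_j}.
\]
For a tree $T$ and a level $j\ge8+\depth(T)$, we define a value $F_j(T)$ and a distribution $x_j(T)$ on the leaves. If $T$ is a single edge of weight $w$, then $F_j(T)=w$ and $x_j(T)$ is concentrated on its leaf. If $T=(w;T_1,T_2)$, let
\begin{equation}\label{eq:abp}
a=F_{j-1}(T_1),\qquad b=F_{j-1}(T_2),\qquad p=p_{\eps_j}(a,b),
\end{equation}
and define
\begin{equation}\label{eq:recursion}
F_j(T):=w+f_j(a,b),\qquad x_j(T):=p\,x_{j-1}(T_1)+(1-p)\,x_{j-1}(T_2).
\end{equation}

\paragraph{The level of the root.}
Let $T^t$ be the tree after step $t$. Let $k_t$ be the largest depth among $T^0,\dots,T^t$, and let $n_t=\max\{2,|T^0|,\dots,|T^t|\}$. Put
\[
m_t:=8+\left\lceil\sqrt{k_t\ln n_t}\,\right\rceil,\qquad J_t:=k_t+m_t .
\]
After step $t$ the algorithm uses the distribution $x^t:=x_{J_t}(T^t)$.

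\subsection{Competitive analysis}

The following lemma is proved in Section~\ref{sec:softproof}.

\begin{lemma}\label{lem:soft}
Let $0<\eps<1$ and $a,b\ge0$, and write $p=p_\eps(a,b)$.
\begin{enumerate}
\item[(a)] If $0<\eps'\le\eps$, then $0\le g_\eps(a,b)\le g_{\eps'}(a,b)\le\min\{a,b\}$.
\item[(b)] Let $a'\ge a$, $p'=p_\eps(a',b)$ and $\mu\ge\beta(1+1/\eps)^2$. Then $p'\le p$ and
\[
\mu p'(a'-a)+b(p-p')\le\frac{\mu}{1-\eps}\bigl(g_\eps(a',b)-g_\eps(a,b)\bigr).
\]
In particular, $g_\eps$ is non-decreasing in each argument.
\item[(c)] If $\frac{4\eps}{1-\eps}\le\kappa\le1$ and $0\le\alpha\le1$, then
$\alpha^\kappa pa+(1-\alpha)^\kappa(1-p)b\le g_\eps(a,b)$.
\end{enumerate}
\end{lemma}

By (a) and (b), $f_j(a,b)$ is non-decreasing in $a$, $b$ and $j$, and it is at most $\min\{a,b\}$. Induction on $T$ therefore gives
\begin{equation}\label{eq:monotone}
0\le F_j(T)\le F_{j+1}(T)\le\opt(T).
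\end{equation}

Until Section~\ref{sec:together}, fix integers $m\ge8$ and $n\ge2$. Call a pair $(T,j)$ \emph{admissible} if $|T|\le n$ and $j\ge m+\depth(T)$. If $T=(w;T_1,T_2)$ and $(T,j)$ is admissible, then so are $(T_i,j-1)$ and $(T_i,j)$ for $i=1,2$. Define
\begin{equation}\label{eq:params}
\rho:=\frac{n^{8/m}}{1-5/m},\qquad\mu_j:=\frac\beta4\left(1+\frac7m\right)^2j^2 .
\end{equation}
These two quantities occur only in the analysis. We will show that the descent caused by a step is at most $\rho\mu_j$ times the increase of $F_j$.

\subsubsection{A single fork}

\begin{lemma}\label{lem:fork}
Let $j\ge m+1$. Then $\mu_j(1-\theta_j)\ge1$. Moreover, for $a'\ge a\ge0$ and $b\ge0$, with $p=p_{\eps_j}(a,b)$ and $p'=p_{\eps_j}(a',b)$,
\begin{equation}\label{eq:fork}
\mu_{j-1}\,p'(a'-a)+b(p-p')\le\mu_j\bigl(f_j(a',b)-f_j(a,b)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_j(1-\theta_j)\ge5\beta/4>1$. Since $j-1\ge m$, we have $(1+7/m)(j-1)\ge j+6$, and hence $\mu_{j-1}\ge\beta(j+6)^2/4=\beta(1+1/\eps_j)^2$. So Lemma~\ref{lem:soft}(b) applies with $\mu=\mu_{j-1}$. It remains to check that $\mu_{j-1}/(1-\eps_j)\le\mu_j\theta_j$. This is the inequality $(j-1)^2(j+4)\le(j^2-5)(j+2)$, whose right side exceeds its left side by $2j-14>0$.
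\end{proof}

\subsubsection{The cost of entering a subtree}

Let $D_j(T)$ be the expected distance from the root of $T$ to a leaf drawn from $x_j(T)$.

\begin{lemma}\label{lem:enter}
If $(T,j)$ is admissible, then $D_j(T)\le\rho F_j(T)$.
\end{lemma}

\begin{proof}
Let $\kappa=8/m\le1$ and $\Theta_j=\prod_{i=m+1}^j\theta_i$. As $\Theta_j\ge1-\sum_{i>m}5/i^2\ge1-5/m$, it suffices to prove
\[
\Theta_jD_j(T)\le|T|^\kappa F_j(T).
\]
This is clear for a single edge. Let $T=(w;T_1,T_2)$, take $a,b,p$ from~\eqref{eq:abp}, and put $\alpha=|T_1|/|T|$. By induction,
\begin{align*}
\Theta_jD_j(T)&=\Theta_jw+\theta_j\Theta_{j-1}\bigl(pD_{j-1}(T_1)+(1-p)D_{j-1}(T_2)\bigr)\\
&\le w+\theta_j|T|^\kappa\bigl(\alpha^\kappa pa+(1-\alpha)^\kappa(1-p)b\bigr)\\
&\le w+|T|^\kappa f_j(a,b)\;\le\;|T|^\kappa F_j(T).
\end{align*}
The second inequality is Lemma~\ref{lem:soft}(c), which applies because $4\eps_j/(1-\eps_j)=8/(j+2)\le\kappa$.
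\end{proof}

\subsubsection{Delete step at the top}

\begin{lemma}\label{lem:delete}
Let $(T,j)$ be admissible, where $T=(w;T_1,T_2)$ and $T_1$ is a single edge. Let $T'$ result from deleting the leaf of $T_1$. Then
\[
W\bigl(x_j(T),x_j(T')\bigr)\le\rho\mu_j\bigl(F_j(T')-F_j(T)\bigr).
\]
\end{lemma}

\begin{proof}
The tree $T'$ is $T_2$ with its stem prolonged upwards by $w$. Thus $x_j(T')=x_j(T_2)$ and $F_j(T')=w+F_j(T_2)$, so $T_2$ is promoted from level $j-1$ to level $j$. Take $a,b,p$ from~\eqref{eq:abp}. We move in two stages.

First, we send the mass $p$ on $T_1$ into $T_2$, distributing it according to $x_{j-1}(T_2)$. The expected descent is $pD_{j-1}(T_2)$, which is at most $\rho pb$ by Lemma~\ref{lem:enter}. Apply~\eqref{eq:fork} with $a'$ so large that $p'=0$ and $f_j(a',b)=\theta_jb$. This gives
\[
W\bigl(x_j(T),x_{j-1}(T_2)\bigr)\le\rho pb\le\rho\mu_j\bigl(\theta_jb-f_j(a,b)\bigr).
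\]
Second, we climb to the root of $T_2$ and descend to a fresh sample of $x_j(T_2)$. Using Lemma~\ref{lem:enter}, then Lemma~\ref{lem:fork}, and then the inequality $b\le F_j(T_2)$ from~\eqref{eq:monotone}, we get
\[
W\bigl(x_{j-1}(T_2),x_j(T_2)\bigr)\le\rho F_j(T_2)\le\rho\mu_j(1-\theta_j)F_j(T_2)\le\rho\mu_j\bigl(F_j(T_2)-\theta_jb\bigr).
\]
The two bounds add up to $\rho\mu_j(F_j(T_2)-f_j(a,b))=\rho\mu_j(F_j(T')-F_j(T))$.
\end{proof}

\subsubsection{An arbitrary step}

\begin{lemma}\label{lem:step}
Let $T'$ result from $T$ by one step, and let $(T,j)$ and $(T',j)$ be admissible. Then
\[
W\bigl(x_j(T),x_j(T')\bigr)\le\rho\mu_j\bigl(F_j(T')-F_j(T)\bigr).
\]
In particular, $F_j(T')\ge F_j(T)$.
\end{lemma}

\begin{proof}
We use induction on $T$. Suppose that $T$ is a single edge. In a growth step, the descent and the increase of $F_j$ both equal the amount of growth, and $\rho\mu_j\ge1$. In a fork step both are zero, because $f_j(0,0)=0$.

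Now let $T=(w;T_1,T_2)$. By symmetry, assume that the step acts on a leaf of $T_1$. If it deletes the only leaf of $T_1$, then Lemma~\ref{lem:delete} applies. Otherwise $T'=(w;T_1',T_2)$, where $T_1'$ results from $T_1$ by one step. Take $a,b,p$ from~\eqref{eq:abp}, and let $a'=F_{j-1}(T_1')$ and $p'=p_{\eps_j}(a',b)$. By induction $a'\ge a$, and therefore $p'\le p$.

Move mass $p'$ optimally from $x_{j-1}(T_1)$ to $x_{j-1}(T_1')$. Move mass $p-p'$ from $x_{j-1}(T_1)$ to $x_{j-1}(T_2)$. Leave the remaining mass $1-p$ in place. This turns $x_j(T)$ into $x_j(T')$, so
\begin{align*}
W\bigl(x_j(T),x_j(T')\bigr)&\le p'\,W\bigl(x_{j-1}(T_1),x_{j-1}(T_1')\bigr)+(p-p')D_{j-1}(T_2)\\
&\le\rho\bigl(\mu_{j-1}p'(a'-a)+(p-p')b\bigr)\\
&\le\rho\mu_j\bigl(f_j(a',b)-f_j(a,b)\bigr)=\rho\mu_j\bigl(F_j(T')-F_j(T)\bigr).
\end{align*}
The second line uses the induction hypothesis and Lemma~\ref{lem:enter}, and the third uses~\eqref{eq:fork}.
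\end{proof}

\subsubsection{Putting it together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\rho_t$ and $B_t$ be the values of $\rho$ and $\rho\mu_{J_t}$ for $m=m_t$ and $n=n_t$. Put $\xi=\sqrt{(\ln n_t)/k_t}$. Since $2\le n_t\le2^{k_t}$, we have $\xi\le1$, and each of $m_t/k_t$, $1/m_t$ and $(\ln n_t)/m_t$ is $O(\xi)$. As $m_t\ge8$, it follows that $\rho_t=1+O(\xi)=O(1)$ and
\[
B_t=\rho_t\cdot\frac\beta4\left(1+\frac7{m_t}\right)^2(k_t+m_t)^2=\frac\beta4k_t^2\bigl(1+O(\xi)\bigr),
\]
with absolute implied constants. Hence $B:=\max_tB_t\le\frac\beta4k^2+O(k^{3/2}\sqrt{\log n})$.

Let $\opt$ be the optimum of the final tree, and let $P_t=F_{J_t}(T^t)$. Then $P_0=0$ and $P_t\le\opt$. Both $(T^{t-1},J_t)$ and $(T^t,J_t)$ are admissible for the parameters $m_t$ and $n_t$. We bound the cost of step $t$ by passing through the distribution $y=x_{J_t}(T^{t-1})$.

If $J_t=J_{t-1}$, then $y=x^{t-1}$. Otherwise, going through the root gives
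\[
W(x^{t-1},y)\le D_{J_t}(T^{t-1})\le\rho_t\opt .
\]
This happens only $O(k)$ times, because $J_t$ is a non-decreasing integer of size $O(k)$. Next, $F_{J_t}(T^{t-1})\ge P_{t-1}$ by~\eqref{eq:monotone}. Lemma~\ref{lem:step} therefore gives $P_t\ge P_{t-1}$ and $W(y,x^t)\le B(P_t-P_{t-1})$. Summing over the steps,
\[
\sum_tW(x^{t-1},x^t)\le\bigl(B+O(k)\bigr)\opt .
\]
The expected cost is at most twice this amount.
\end{proof}

\section{Derivation of the Soft Minimum}\label{sec:derivation}

\subsection{Where the constant comes from}

This subsection is motivation only, and no proof relies on it. Consider two branches of lengths $a$ and $b$. Suppose that a searcher inside a branch suffers descent $\mu$ per unit of growth of that branch. If $a$ grows, the expected descent accrues at rate $\mu p+b|\partial_ap|$. We would like this to equal $\mu'\partial_ag$ for some $g\le\min\{a,b\}$, with $\mu'$ as small as possible.

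Scale invariance suggests the form~\eqref{eq:soft}, with $q$ and $Q$ still unknown. Write $\mu'=\mu/(1-\eps)$ and $\mu=\beta/\eps^2$, with $\beta$ also unknown. As $\eps\to0$, the desired equation reads
\[
\frac\mu2(1+q)+\frac{q'}{4\eps}+O(1)=\frac\mu2\bigl(1-Q'+\eps(Q-sQ')\bigr).
\]
The two leading orders give $Q'=-q$ and $Q+sq=q'/(2\beta)$. Differentiating the latter shows that $q'$ is proportional to $e^{\beta s^2}$. The boundary conditions $q(1)=1$ and $Q(1)=0$ then force $\beta$ to be the zero of~\eqref{eq:beta}. So each level turns $\mu$ into about $\mu+\sqrt{\beta\mu}$. After $k$ levels the descent ratio is about $\beta k^2/4$, and the competitive ratio is about twice that.

\subsection{Proof of Lemma~\ref{lem:soft}}\label{sec:softproof}

The definition of $\beta$ gives $q'(s)=2\beta e^{\beta(s^2-1)}$. The functions $Q+sq$ and $q'/(2\beta)$ both have derivative $sq'$, and both equal $1$ at $s=1$. Therefore
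\begin{equation}\label{eq:identity}
Q(s)+sq(s)=\frac{q'(s)}{2\beta}=e^{\beta(s^2-1)}\le1\qquad\text{for }|s|\le1.
\end{equation}

\paragraph{Part (a).}
Non-negativity is clear, as is the case $a=b=0$. Otherwise let $u=(b-a)/(a+b)$, so that $s=u/\eps$ and $\min\{a,b\}=\frac{a+b}2(1-|u|)$. For $\eps\le|u|$ we have $g_\eps(a,b)=\min\{a,b\}$. For $\eps>|u|$,
\[
\partial_\eps g_\eps(a,b)=\frac{a+b}2\Bigl(-\bigl(1+\eps Q(s)\bigr)+(1-\eps)\bigl(Q(s)+sq(s)\bigr)\Bigr)\le0,
\]
by~\eqref{eq:identity} and $Q\ge0$. Finally, $g_\eps(a,b)\to\min\{a,b\}$ as $\eps\downarrow|u|$, also when $u=0$. This proves (a).

\paragraph{Part (b).}
The case $a'=a$ is trivial. If $a'>a$ and $b=0$, then $p'=0$ and both sides vanish. So let $b>0$. As functions of $a\in[0,\infty)$, both $g_\eps$ and $p_\eps$ are continuous and piecewise continuously differentiable. Moreover $p_\eps$ is non-increasing, because $\partial_as=-\frac{1+\eps s}{\eps(a+b)}<0$. We claim that, whenever $s\ne\pm1$,
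\begin{equation}\label{eq:differential}
\mu p_\eps-b\,\partial_ap_\eps\le\frac\mu{1-\eps}\,\partial_ag_\eps .
\end{equation}
For $s>1$ this says $\mu\le\mu/(1-\eps)$, and for $s<-1$ both sides are zero. Let $|s|<1$. From $b=\frac{a+b}2(1+\eps s)$ and the assumption on $\mu$, we get
\[
-b\,\partial_ap_\eps=\frac{(1+\eps s)^2}{4\eps}\,q'(s)\le\frac{(1+\eps)^2}{4\eps}\,q'(s)\le\frac{\mu\eps}{4\beta}\,q'(s).
\]
On the other hand, $Q'=-q$ and~\eqref{eq:identity} give
\[
\frac{\partial_ag_\eps}{1-\eps}=\frac12\Bigl(1+\eps Q(s)+(1+\eps s)q(s)\Bigr)=p_\eps+\frac{\eps}{4\beta}\,q'(s).
\]
This proves~\eqref{eq:differential}. Integrating it over $[a,a']$, where $p_\eps\ge p'$, yields (b).

\paragraph{Part (c).}
If $a=b=0$ or $|s|\ge1$, then $pa+(1-p)b=g_\eps(a,b)$ and the claim is immediate. Let $|s|<1$. Then
\[
pa+(1-p)b=\frac{a+b}2\bigl(1-\eps sq(s)\bigr),
\]
and both $g_\eps(a,b)$ and $\min\{a,b\}$ are at least $\frac{a+b}2(1-\eps)$. The function $q$ is odd and is convex on $[0,1]$, so $|q(s)|\le|s|$. Hence $1-sq(s)\le1-q(s)^2=4p(1-p)$, and
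\[
pa+(1-p)b-g_\eps(a,b)\le4\eps p(1-p)\frac{a+b}2\le\kappa p(1-p)\min\{a,b\}\le\kappa\min\{pa,(1-p)b\}.
\]
By concavity, $\alpha^\kappa\le1-\kappa(1-\alpha)$ and $(1-\alpha)^\kappa\le1-\kappa\alpha$. It follows that
\[
\alpha^\kappa pa+(1-\alpha)^\kappa(1-p)b\le pa+(1-p)b-\kappa\min\{pa,(1-p)b\}\le g_\eps(a,b).
\]
This completes the proof of Lemma~\ref{lem:soft}.\qed

\section{Reductions and Applications}\label{sec:reductions}

\subsection{Layered graph traversal}

The following reduction is known~\cite{FFK98,BCR22,CT26}. We include a proof to make clear that it loses no constant factor and does not use $k$.

\begin{lemma}\label{lem:reduction}
An algorithm for the binary evolving tree game that is $C$-competitive on instances with at most $k$ leaves yields a $C$-competitive searcher for width $k$.
\end{lemma}

\begin{proof}
Let $v_0$ be the source, let $G_i$ be the subgraph induced by layers $0,\dots,i$, and let $d_i$ be the distance in $G_i$. Let $U_i\neq\emptyset$ be the set of vertices of layer $i$ that are reachable from $v_0$ in $G_i$. For $i\ge1$ and $v\in U_i$, fix a shortest path from $v_0$ to $v$ in $G_i$. Define the parent $v^-$ of $v$ to be the vertex just before the first visit of this path to layer $i$. Then $v^-\in U_{i-1}$ and
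\[
d_i(v_0,v)=d_{i-1}(v_0,v^-)+d_i(v^-,v).
\]
Join $v$ to $v^-$ by an edge of weight $d_i(v^-,v)$. This builds a rooted tree online, in which each $v\in U_i$ is at distance $d_i(v_0,v)$ from the root. Every edge built so far represents a walk of the same length in the revealed graph.

We maintain an evolving tree whose leaves correspond to the current set $U_i$, with the same distances as in the tree just built. When layer $i$ appears, first delete the leaves of $U_{i-1}$ that have no child. Then use fork steps to replace each leaf that has $c\ge1$ children by $c$ leaves. Finally, grow the leaf assigned to each $v\in U_i$ by $d_i(v^-,v)$. There are never more than $k$ leaves, and the sequence of steps depends only on $G$. After these steps, the searcher walks to the vertex whose leaf the tree algorithm occupies. By the triangle inequality, this costs no more than the tree algorithm paid during the steps. The final evolving tree is a single edge, whose weight is the distance from the source to the target.
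\end{proof}

A tree with at most $k$ leaves has depth at most $k$. So Lemma~\ref{lem:reduction} and Theorem~\ref{thm:tree}, with $n=k$, give
\begin{equation}\label{eq:upper}
R_k\le\frac\beta2k^2+O\!\left(k^{3/2}\sqrt{\log k}\right).
\end{equation}

\subsection{Small set chasing}

Given a sequence of requested sets, make each set a layer. Join consecutive layers completely, with the metric distances as weights, and attach the target to the last set by edges of weight $0$. A searcher in this graph yields a server that pays no more, and the distance from source to target is at most the offline cost. Thus~\eqref{eq:upper} holds for set chasing in every metric space.

Conversely, Fiat et al.~\cite{FFK98} proved that if sets of size $k$ can be chased $C$-competitively in every metric space with integer distances, then width $k$ layered graphs with integer weights can be traversed $C$-competitively. This holds for randomized as well as deterministic algorithms. The hard graphs constructed next can be scaled to have integer weights, so the lower bound carries over too.

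\section{The Lower Bound}\label{sec:lower}

Our hard instances are \emph{layered trees}: every vertex other than the source has exactly one neighbor in the preceding layer. We root them at the source and write $L$ for the distance from the source to the target. We may assume that the searcher follows the simple path between its positions in consecutive layers.

\begin{definition}
A \emph{$\nu$-hard distribution of width $k$} is a finitely supported distribution on layered trees of width at most $k$, with rational weights and $L>0$, on which every deterministic searcher has expected descent at least $\nu\,\E L$.
\end{definition}

By~\eqref{eq:descent}, every deterministic searcher has expected cost at least $(2\nu-1)\E L$ on such a distribution. Averaging over the random bits of a randomized searcher gives $R_k\ge2\nu-1$. Hardness is preserved when all weights are scaled by a positive rational, so an additive constant does not help.

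\begin{lemma}\label{lem:unit}
If there is a $\bar\nu$-hard distribution of width $k$ and $0<\nu<\bar\nu$, then there is a $\nu$-hard distribution of width $k$ in which $L=1$ always.
\end{lemma}

\begin{proof}
Let $L_{\max}$ be the largest value of $L$ in the support, and let $K$ be a large integer. Concatenate independent samples, identifying each target with the next source, for as long as the sum of their values of $L$ is at most $K-L_{\max}$. Then append one edge that brings the total to $K$. The number of samples is bounded, so the support is finite.

Whether a sample is appended depends only on the earlier samples, and the searcher enters it at its source. Conditioned on the past, the expected descent within the sample is therefore at least $\bar\nu$ times its expected value of $L$. Summing over the samples, the expected descent is at least $\bar\nu(K-L_{\max})$, which exceeds $\nu K$ for large $K$. Now scale by $1/K$.
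\end{proof}

\subsection{The critical threshold}

Fix $\nu>1/2$. For $|v|<1$ define
\[
\omega(v):=(1-v^2)^{-\nu},\qquad I(v):=\int_0^v\omega(t)\,dt,\qquad H(v):=(1-v^2)\omega(v)-\bigl(1+(2\nu-1)v\bigr)I(v).
\]
Differentiation gives $H'(v)=-(1+v)\omega(v)-(2\nu-1)I(v)$. From this and the fact that $I$ is odd, we obtain
\begin{equation}\label{eq:H}
H(-v)=H(v)+2I(v),\qquad H(v)+(1-v)H'(v)+2\nu I(v)=0 .
\end{equation}
We have $H(0)=1$, and $H'(v)\le-(1+v)$ on $[0,1)$. So $H$ is strictly decreasing there and has a unique zero $r\in(0,1)$. This is the number $r(\nu)$ in~\eqref{eq:r}. Since $H$ changes sign at $r$ and depends continuously on $\nu$, both $r(\nu)$ and $\Gamma(\nu)$ are continuous. Note also that $H(v)\ge H(|v|)$, by~\eqref{eq:H}.

\subsection{The construction}\label{sec:construction}

Let $\cB$ be a $\nu$-hard distribution of width $k$ with $L=1$ always. We call its samples \emph{blocks}. Let $M\ge\nu$ be an integer that bounds the descent of every searcher on every block. The construction has three parameters: a threshold $u\in(0,r)$, an integer $N\ge M$ and an integer horizon $h$.

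Layer $1$ has two vertices, each joined to the source by an edge of weight $M+N$. They are the first \emph{tips} of two branches. One branch is called \emph{active} and the other \emph{passive}. The construction proceeds in rounds $i=0,1,2,\dots$. At the start of round $i$, let $M+X_i$ and $M+Y_i$ be the distances from the source to the active and the passive tip. Thus $X_0=Y_0=N$. Put
\[
S_i:=X_i+Y_i=2N+i,\qquad V_i:=\frac{X_i-Y_i}{S_i},\qquad\lambda_i:=\frac{\nu}{S_i+1}.
\]
In round $i$, attach an independent block to the active tip. Attach to the passive tip a path of weight $0$ with the same number of layers. Then, independently with probability $\lambda_i$, exchange the roles of the two branches. So $(X_{i+1},Y_{i+1})$ equals $(Y_i,X_i+1)$ with probability $\lambda_i$, and $(X_i+1,Y_i)$ otherwise.

Let $\tau=\inf\{i:V_i\ge u\}$ and $\sigma=\min\{\tau,h\}$. In place of round $\sigma$, attach the target to the passive tip by an edge of weight $0$. This defines a finitely supported distribution on layered trees of width at most $k+1$, with $L=M+Y_\sigma$.

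\subsection{Cost analysis}

\begin{lemma}\label{lem:cost}
Every deterministic searcher has expected descent at least $\frac12\E[\nu S_\sigma+Y_\sigma]-(\nu+1)N$.
\end{lemma}

\begin{proof}
Let $\cF_i$ consist of all random choices made before round $i$. Let $\chi_i$ indicate that the searcher starts round $i$ at the active tip, and let $c_i$ be its descent during that round. Condition on an outcome of $\cF_i$ with $i<\sigma$, and drop the index from $X_i,Y_i,S_i,\lambda_i$. Let $\pi$ be the probability that the searcher ends the round on the branch that was just extended by a block. We claim that
\begin{equation}\label{eq:round}
\E[c_i\mid\cF_i]\ge
\begin{cases}
(X+1)\pi&\text{if }\chi_i=0,\\
\nu+Y(1-\pi)&\text{if }\chi_i=1.
\end{cases}
\end{equation}
The first case holds because a change of branch passes through the source. For the second case we use the escape price idea of~\cite{BCR23}. Let $\eta\ge1-\pi$ be the probability that the searcher moves to the passive branch at some time in the round. Consider a searcher for $\cB$ that imitates ours until this happens, and then finishes the block arbitrarily. Its expected descent is at least $\nu$, and finishing contributes at most $M\eta$. So the expected descent of our searcher before it leaves the block is at least $\nu-M\eta$. Leaving adds $(M+Y)\eta$ in expectation, which proves~\eqref{eq:round}.

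The searcher chooses its vertex in the last layer of the round before any later layer is shown. This choice is therefore independent of the exchange of roles. Using $\lambda(X+1+Y)=\nu$, we get
\[
\E[\chi_{i+1}Y_{i+1}\mid\cF_i]=(1-\lambda)\pi Y+\lambda(1-\pi)(X+1)=\pi Y-\nu\pi+\lambda(X+1).
\]
Together with~\eqref{eq:round}, this gives
\[
\E[c_i+\chi_{i+1}Y_{i+1}-\chi_iY_i\mid\cF_i]\ge\lambda(X+1)+
\begin{cases}
(S+1-\nu)\pi&\text{if }\chi_i=0,\\
\nu(1-\pi)&\text{if }\chi_i=1,
\end{cases}
\]
which is at least $\lambda(X+1)$ in both cases. On the other hand,
\[
\E[(\nu S_{i+1}+Y_{i+1})-(\nu S_i+Y_i)\mid\cF_i]=\nu+\lambda(X+1-Y)=2\lambda(X+1).
\]
Since $\sigma$ is a bounded stopping time, we may sum over $i<\sigma$ to obtain
\[
\E\Bigl[\sum_{i<\sigma}c_i+\chi_\sigma Y_\sigma\Bigr]\ge\frac12\E[\nu S_\sigma+Y_\sigma]-\frac12(2\nu N+N).
\]
The final move to the target has descent at least $\chi_\sigma Y_\sigma$, and the lemma follows.
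\end{proof}

The next lemma shows that the walk stops with finite expected length. It also shows that this length is much larger than $N$ when $u$ is close to $r$.

\begin{lemma}\label{lem:stop}
For every $u\in(0,r)$ and all sufficiently large $N$, we have $\E S_\tau<\infty$ and $N\le H(u)\,\E S_\tau$.
\end{lemma}

\begin{proof}
Let $u'=(u+r)/2$, and take $N$ large enough that $u+1/N\le u'$. We have $V_{i+1}=\pm V_i^+$, where
\[
V_i^+:=\frac{X_i+1-Y_i}{S_i+1}=V_i+\frac{1-V_i}{S_i+1}
\]
and the minus sign has probability $\lambda_i$. Let $i<\tau$. If $X_i<Y_i$, then $|V_i^+|\le|V_i|$, because $X_i$ and $Y_i$ are integers. Otherwise $0\le V_i<u$, and so $0<V_i^+\le u'$. By induction, $|V_i|\le u'$ for all $i\le\tau$.

The functions $H$ and $I$ are smooth on $[-r,r]$. For $i<\tau$, Taylor's theorem and the two identities in~\eqref{eq:H} give
\begin{align*}
\E[S_{i+1}H(V_{i+1})\mid\cF_i]&=(S_i+1)H(V_i^+)+2\nu I(V_i^+)\\
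&=S_iH(V_i)+\bigl(H(V_i)+(1-V_i)H'(V_i)+2\nu I(V_i)\bigr)+O(1/N)\\
&=S_iH(V_i)+O(1/N),
\end{align*}
where the implied constant depends only on $\nu$. Take $N$ so large that this error is at most $H(u')/2$ in absolute value. Summing over $i<\sigma$, and using $S_0H(V_0)=2N$ and $\sigma\le S_\sigma$, we get
\begin{equation}\label{eq:martingale}
\bigl|\E[S_\sigma H(V_\sigma)]-2N\bigr|\le\tfrac12H(u')\,\E S_\sigma .
\end{equation}
As $H(V_\sigma)\ge H(u')>0$, this implies $\E S_\sigma\le4N/H(u')$ for every horizon $h$. By monotone convergence $\E S_\tau<\infty$, so $\tau$ is almost surely finite. By dominated convergence, \eqref{eq:martingale} now holds with $\tau$ in place of $\sigma$. Since $H(V_\tau)\le H(u)$ and $H(u')\le H(u)$, we conclude that $2N\le\frac32H(u)\,\E S_\tau$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show by induction that, for every $\nu'<\nu_k$, there is a $\nu'$-hard distribution of width $k$. For $k=1$ a single edge suffices. Suppose that the claim holds for $k$, and let $\nu'<\nu_{k+1}=\Gamma(\nu_k)$. By continuity, there is $\nu\in(1/2,\nu_k)$ with $\Gamma(\nu)>\nu'$. The induction hypothesis and Lemma~\ref{lem:unit} provide the distribution $\cB$ needed in Section~\ref{sec:construction}.

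Given $u\in(0,r)$, choose $N\ge M$ as in Lemma~\ref{lem:stop}. By Lemma~\ref{lem:cost} and $L=M+Y_\sigma$, the expected descent of every searcher, divided by $\E L$, is at least
\[
\frac12+\frac{\frac\nu2\E S_\sigma-(\nu+2)N}{M+\E Y_\sigma}.
\]
As $h\to\infty$, this converges to the same expression with $\tau$ in place of $\sigma$, by dominated convergence. We have $Y_\tau=\frac{1-V_\tau}2S_\tau\le\frac{1-u}2S_\tau$ and $M\le N\le H(u)\,\E S_\tau$. So the limit is at least
\[
\frac12+\frac{\nu-2(\nu+2)H(u)}{1-u+2H(u)},
\]
provided that $u$ is close enough to $r$ for the numerator to be positive. As $u\uparrow r$, this tends to $\Gamma(\nu)>\nu'$. Hence suitable $u$, $N$ and $h$ give a $\nu'$-hard distribution of width $k+1$.
\end{proof}

It remains to estimate the growth of $\nu_k$.

\begin{lemma}\label{lem:Gamma}
For $\nu\ge1$ we have $\Gamma(\nu)\ge\nu+\sqrt{\beta\nu}$, and also $\Gamma(\nu)\ge\nu+\sqrt{\beta\nu}+\beta-O(\nu^{-1/2})$.
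\end{lemma}

\begin{proof}
Let $\Delta(z)=e^{-z^2}\int_0^ze^{t^2}dt$. Its derivative $1-2z\Delta(z)$ equals $e^{-z^2}$ times the function~\eqref{eq:beta} at $x=z^2$. So the maximum of $\Delta$ on $[0,\infty)$ is attained at $z=\sqrt\beta$ and equals $1/(2\sqrt\beta)$. Write $r=r(\nu)$. For $0\le t\le r$ we have $\frac{1-r^2}{1-t^2}\le1-(r^2-t^2)\le e^{-(r^2-t^2)}$. Hence
\[
\frac{I(r)}{\omega(r)}\le\int_0^re^{-\nu(r^2-t^2)}dt=\frac{\Delta(r\sqrt\nu)}{\sqrt\nu}\le\frac1{2\sqrt{\beta\nu}}.
\]
Using $H(r)=0$, we obtain
\begin{equation}\label{eq:gain}
\Gamma(\nu)-\nu=\frac{\nu r}{1-r}+\frac12=\frac{1+(2\nu-1)r}{2(1-r)}=\frac{(1+r)\,\omega(r)}{2I(r)}\ge(1+r)\sqrt{\beta\nu}.
\end{equation}
This proves the first claim. It also shows that $\frac r{1-r}\ge\sqrt{\beta/\nu}-\frac1{2\nu}$, and so $r\ge\sqrt{\beta/\nu}-O(1/\nu)$. Substituting this into the right side of~\eqref{eq:gain} proves the second claim.
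\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound and the transfer to set chasing were given in Section~\ref{sec:reductions}. For the lower bound, put $z_k=2\sqrt{\nu_k/\beta}$, so that $R_k\ge\frac\beta2z_k^2-1$ by Theorem~\ref{thm:lower}. The first claim of Lemma~\ref{lem:Gamma} gives $z_{k+1}^2\ge z_k^2+2z_k$. As $z_1>2$, it follows that $z_k\ge k/2$. The second claim gives $z_{k+1}^2\ge(z_k+1)^2+3-O(1/z_k)$, and therefore
\[
z_{k+1}\ge z_k+1+\frac3{2z_k}-O(k^{-2}).
\]
By~\eqref{eq:upper} we have $z_k\le k+O(k^{2/3})$, so $1/z_k\ge1/k-O(k^{-4/3})$. The error terms are summable, and hence $z_k\ge k+\frac32\ln k-O(1)$. This gives $R_k\ge\frac\beta2(k^2+3k\ln k)-O(k)$.
\end{proof}

\section{Conclusion}

The randomized competitive ratio of width $k$ layered graph traversal, and of chasing sets of $k$ points, is $(\beta/2+o(1))k^2$. To first order, each unit of width adds to the square root of the ratio the constant $\gamma/2$ of anytime prediction with two experts.

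Several questions remain. We have located $R_k-\frac\beta2k^2$ only between $\Omega(k\log k)$ and $O(k^{3/2}\sqrt{\log k})$. The bound $2\nu_k-1$ is exact for $k\le2$ and asymptotically exact for large $k$, and we do not know whether it is exact for every $k$. Finally, Theorem~\ref{thm:tree} has the optimal leading constant for binary trees of depth $k$ when the number of leaves is between $k$ and $2^{o(k)}$. With no limit on the number of leaves it gives only $O(k^2)$, as does~\cite{BCR22}. The optimal constant in that case, and for trees of larger degree, is open.

\end{document}
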